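\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Pej}{P_{\mathrm e,j}}
\newcommand{\Ex}{E_{\mathrm x}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\Ecex}{E_{\mathrm{cex}}}
\newcommand{\Eiid}{E_{\mathrm{iid}}}
\newcommand{\Esel}{E_{\mathrm{sel}}}
\newcommand{\Etr}{E_{\mathrm{trtc}}}
\newcommand{\rex}{\rho_{\mathrm{ex}}}
\newcommand{\rcex}{\rho_{\mathrm{cex}}}
\newcommand{\rtr}{\rho_{\mathrm{trtc}}}
\newcommand{\rrtc}{\rho_{\mathrm{rtc}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\allowdisplaybreaks

\title{Typical Random Trellis Codes:\\ Exact Error Exponents and a Better Ensemble}
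\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, at every rate, the error exponents of the typical random time-varying trellis code and of the typical time-varying convolutional code, on discrete memoryless channels with no perfectly distinguishable inputs. For convolutional codes, the expurgated bound of Viterbi and Odenwalder is exact below the cutoff rate. For trellis codes with independent labels, the exact exponent in that range is strictly smaller than the lower bound stated by Merhav (2019), and we locate the miscount responsible. We then construct another ensemble of trellis codes, with the same rate and constraint length, whose typical code attains the stated exponent on every discrete memoryless channel. On channels with no perfectly distinguishable inputs, it strictly exceeds that exponent at all but finitely many rates below the cutoff rate, and it matches the expurgated exponent to first order at low rates.
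\end{abstract}

\section{Introduction}

The error exponent of the typical random code is obtained by averaging the logarithm of the error probability over an ensemble. For block codes it is well understood, through the work of Barg and Forney \cite{BF}, Nazari {\it et al.} \cite{NAP} and Merhav \cite{M18}. Later work established concentration around it \cite{TMWG,TCFG} and gave a Gallager-style derivation \cite{CGF}. A modified ensemble of block codes is known whose typical member attains the expurgated exponent \cite{TG}.

Less is known about trellis codes, for which the exponent is normalized by the constraint length. Above the cutoff rate, the random coding exponent with the best input distribution is optimal \cite{Forney,VO79}. Below it, Viterbi and Odenwalder \cite{VO69} obtained an expurgated exponent $\Ecex$ for convolutional codes on binary-input symmetric channels. Their argument depends on linearity. On a general channel one cannot just discard the bad codewords, since what remains is not a trellis code.

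Merhav \cite{M19} addressed general channels. Part (a) of his Theorem 1 states that the typical trellis code with independent labels achieves an exponent $\Etr$, which lies between the random coding exponent and $\Ecex$. Part (b) states that the typical convolutional code achieves $\Ecex$. We know of no later improvement or converse for either part. More recent work on trellis codes concerns other questions, such as time invariance at unit memory \cite{Farkas} and distance profiles \cite{ZC}.

This paper makes three contributions.
\begin{enumerate}
\item We find the exact typical exponent of the ensemble with independent labels at all rates, and prove concentration. The result shows that part (a) of \cite[Theorem 1]{M19} is incorrect as stated.
\item We show that part (b) is tight, and extend it to asymmetric binary-input channels and to all rates.
\item For every channel, we give an ensemble of trellis codes whose typical exponent is at least $\Etr$, and in general is larger.
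\end{enumerate}
Our new exponent falls short of $\Ecex$. Whether trellis codes attain $\Ecex$ on every channel remains open.

The new ensemble forms its labels by applying products of random coordinate permutations to a few base words. Ahlswede and Dueck \cite{AD} generated good block codes from products of permutations. Here the product is ordered so that the common past of two paths has no effect on the distance between candidate labels. This allows a choice among a few candidates on each branch, in the spirit of guided scrambling \cite{FGKM}, to do much of the work of expurgation.

Section 2 gives the setting and background, and Section 3 states the results. Sections 4 and 5 prove the two theorems. Section 6 compares the exponents and discusses what is left open.

\section{Notation, Problem Setting, Background and Objectives}

\subsection{Notation}

Logarithms are to base 2, $[a]_+=\max\{a,0\}$, and $[i,j]$ is an interval of integers. The channel $W$ is a discrete memoryless channel (DMC) with finite alphabets, and its input alphabet $\cX$ has $J$ letters. Put
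\[
Z(x,x')=\sum_y\sqrt{W(y|x)W(y|x')},\qquad d(x,x')=-\log Z(x,x').
\]
For vectors, $Z$ is the product over the coordinates. For a distribution $P$ on $\cX^2$, let $\Delta(P)$ be the mean of $d$ under $P$. Relative entropy is $D(\cdot\|\cdot)$, and $I_P$ is the mutual information under $P$. We use the standard estimates of the method of types \cite[Chap.~2]{CK}.

The abbreviation w.h.p.\ means with probability tending to one as the memory $k$ grows. A bound that holds w.h.p.\ up to $o(k)$ holds w.h.p.\ up to $\epsilon k$, for every $\epsilon>0$.

\subsection{Problem Setting}

Fix $m$ and $n$, and let $R=m/n$. A message $u=(u_1,\dots,u_L)$ has independent uniform entries in $\{0,1\}^m$, and $u_t=0$ for $t\notin[1,L]$. Its \emph{window} at time $t$ is $w_t(u)=(u_{t-k+1},\dots,u_t)$. A trellis code of memory $k$ and constraint length $K=mk$ transmits the \emph{labels}
\[
f_t(w_t(u))\in\cX^n,\qquad 1\le t\le L+k-1 .
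\]
We let $k\to\infty$ with $L/k\to\infty$ and $\log L=o(k)$. The two ensembles of \cite{M19} are as follows.
\begin{itemize}
\item In the \emph{i.i.d.\ ensemble}, the labels $f_t(w)$ are independent with law $Q^n$.
\item In the \emph{convolutional ensemble}, $\cX=\{0,1\}$ and $f_t(w)=x_{0,t}\oplus wG_t$. The entries of all the vectors $x_{0,t}$ and $K\times n$ matrices $G_t$ are independent fair bits. Here $Q$ is uniform.
\end{itemize}
In both, the maps $f_t$ are independent. For each $t$, the labels of distinct windows are pairwise independent with law $Q^n$.

Let $\Pe$ be the probability, averaged over messages, that some other message is at least as likely as the transmitted one. It lies between the maximum likelihood error probability and twice that probability.

A message $u'$ is a \emph{$(j,\ell)$-detour} from $u$, where $1\le j\le j+\ell\le L$, if it agrees with $u$ outside $[j,j+\ell]$ and $w_t(u')\ne w_t(u)$ for all $t\in[j,j+\ell+k-1]$. There are at most $L^2$ pairs $(j,\ell)$, and at most $2^{m(\ell+1)}$ detours for each. The per-node error probability $\Pej$ is the probability that some detour starting at $j$ is at least as likely as the transmitted message.

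The likelihood ratio of two messages factors over the maximal runs of times at which their windows differ, and each factor is the likelihood ratio of a detour. Hence
\[
\max_j\Pej\le\Pe\le\sum_j\Pej .
\]
In particular, $\Pe$ has the same exponent as the average of $\Pej$ over the nodes. The Bhattacharyya bound gives
\begin{equation}\label{union}
\Pe\le\sum_{j,\ell}B_{j,\ell},\qquad
B_{j,\ell}=2^{-mL}\sum_u\sum_{u'}\prod_{t=j}^{j+\ell+k-1}Z\big(f_t(w_t(u)),f_t(w_t(u'))\big),
\end{equation}
where $u'$ ranges over the $(j,\ell)$-detours from $u$.

\subsection{Background}

We suppress $Q$ in Gallager's functions \cite{Gallager},
\begin{align*}
E_0(\rho)&=-\log\sum_y\Big[\sum_xQ(x)W(y|x)^{1/(1+\rho)}\Big]^{1+\rho},\\
\Ex(\rho)&=-\rho\log\sum_{x,x'}Q(x)Q(x')Z(x,x')^{1/\rho}.
\end{align*}
The cutoff rate $R_0=E_0(1)=\Ex(1)$ is assumed positive. The Gibbs variational formula reads
\begin{equation}\label{gibbs}
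\Ex(\rho)=\min_P\big[\Delta(P)+\rho D(P\|Q\times Q)\big]=\Delta_\rho+\rho D_\rho .
\end{equation}
Here $\Delta_\rho=\Delta(P_\rho)$ and $D_\rho=D(P_\rho\|Q\times Q)=\Ex'(\rho)$, and the minimizer is the symmetric distribution $P_\rho(x,x')\propto Q(x)Q(x')Z(x,x')^{1/\rho}$.

Some of our statements use the condition
\begin{equation}\label{pos}
Z(x,x')>0\quad\text{whenever }Q(x)Q(x')>0. \tag{P}
\end{equation}
Without it, $\Pe$ may vanish with positive probability, and then $\E\log\Pe=-\infty$. Under \eqref{pos}, $D_\rho$ is positive, strictly decreasing and $O(\rho^{-2})$. So $\Ex$ is bounded, strictly increasing and strictly concave.

For $R\le R_0$, let $\rcex\ge1$ and $\rtr\ge1$ solve
\[
\Ex(\rcex)=\rcex R,\qquad \Ex(\rtr)=(2\rtr-1)R .
\]
The exponents of \cite{VO69} and \cite{M19} are, respectively,
\[
\Ecex(R)=\frac{\Ex(\rcex)}R=\rcex,\qquad \Etr(R)=\frac{\Ex(\rtr)}R .
\]
(An exponent is infinite if its equation has no solution, which cannot happen under \eqref{pos}.) The random coding exponent is $R_0/R$ for $R\le R_0$. For $R>R_0$ it is
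\[
\rrtc(R)=\inf\{\rho>0:E_0(\rho)<\rho R\}\in[0,1).
\]
We also need the expurgated exponent of block codes, $\Eex(R)=\sup_{\rho\ge1}[\Ex(\rho)-\rho R]$. Under \eqref{pos} it has a unique maximizer $\rex$.

\subsection{Objectives}

Our first aim is to find the limit of $-K^{-1}\E\log\Pe$ for the two ensembles above. Our second is to obtain a larger typical exponent on a general DMC by changing the law of the maps $f_t$, while keeping $m$, $n$, $k$ and the decoding rule.

\section{Main Results}

For $R\le R_0$, define
\begin{equation}\label{eiid}
\Eiid(R)=\sup_{\rho\ge1}\frac{\Ex(\rho)-2(\rho-1)R}{R}=2+\frac{\Eex(2R)}R .
\end{equation}

\begin{theorem}\label{exact}
Assume \eqref{pos}. At every rate $R$, the variable $-K^{-1}\log\Pe$ converges in probability and in mean to the following limits.
\begin{enumerate}
\item[(a)] For the i.i.d.\ ensemble, the limit is $\Eiid(R)$ if $R\le R_0$, and $\rrtc(R)$ if $R>R_0$. For $R\le R_0$, the same holds with $\Pej$ in place of $\Pe$, at any node $j\in[k,L-k+1]$.
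\item[(b)] For the convolutional ensemble on a binary-input channel, symmetric or not, the limit is $\Ecex(R)$ if $R\le R_0$, and $\rrtc(R)$ if $R>R_0$.
\end{enumerate}
\end{theorem}

For $R<R_0$, define
\begin{gather}
\Phi(\rho_1,\rho_2)=\Ex(\rho_1)-\big[(\rho_1+\rho_2-1)R-\Ex(\rho_2)\big]_+,\nonumber\\
\Esel(R)=\frac1R\sup\big\{\Phi(\rho_1,\rho_2):\ \rho_1\ge\rho_2\ge1,\ \ \Ex(\rho_2)>(2\rho_2-1)R\big\}.\label{esel}
\end{gather}
The subscript refers to the selection of labels. Restricting the supremum to $\rho_1=\rho_2$ gives exactly $\Etr(R)$, so $\Esel(R)\ge\Etr(R)$.

\begin{theorem}\label{better}
For every DMC, every $Q$ and every $R=m/n<R_0$, there are ensembles of time-varying trellis codes with parameters $(m,n,k)$ such that
\[
\Pr\{\Pe\le2^{-KE}\}\to1\qquad\text{for every }E<\Esel(R).
\]
In particular, $\liminf_{k\to\infty}\{-K^{-1}\E\log\Pe\}\ge\Esel(R)$.
\end{theorem}

\begin{proposition}\label{compare}
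Assume \eqref{pos} and $0<R<R_0$. Then
\begin{equation}\label{closed}
\Esel(R)=\begin{cases}
R^{-1}\Ex\big(1+\Eex(R)/R\big),&\rex\le\rtr,\\[2pt]
\rtr+\Eex(R)/R,&\rex>\rtr,
\end{cases}
\end{equation}
and
\[
\frac{R_0}R\le\Eiid(R)<\Etr(R)\le\Esel(R)<\Ecex(R).
\]
Moreover, $\Esel(R)>\Etr(R)$ unless $\rex=\rtr$, which happens for at most finitely many rates.
\end{proposition}

For example, if $D_1\le R<R_0$, then $\Eiid(R)=R_0/R$ and $\Esel(R)=\Ex(R_0/R)/R$. The proposition is proved in Section \ref{disc}, where we also explain the conflict with \cite{M19}.

\section{Proof of Theorem \ref{exact}}

We first bound $\Pe$ from above. We then prove two lemmas and use them to derive matching lower bounds.

\subsection{Upper bounds on the error probability}\label{upper}

By Markov's inequality, it suffices to show that $\E\Pe^{1/\rho}\le2^{-KE/\rho+o(k)}$ for a fixed $\rho\ge1$, where $E$ is the claimed limit. This use of fractional moments follows \cite{Gallager,VO69,CGF}.

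\emph{The i.i.d.\ ensemble, $R\le R_0$.} The supremum in \eqref{eiid} is attained at
\[
\rho^*=\inf\{\rho\ge1:D_\rho<2R\}.
\]
The summand of $B_{j,\ell}$ depends on $u$ only through $u_{j-k+1},\dots,u_{j+\ell+k-1}$. These inputs take $A\le2^{m(2k+\ell)}$ equally likely values. Using $(\sum a_i)^{1/\rho}\le\sum a_i^{1/\rho}$, we get
\begin{align*}
\E B_{j,\ell}^{1/\rho}&\le A^{1-1/\rho}\,2^{m(\ell+1)}\,2^{-n(k+\ell)\Ex(\rho)/\rho}\\
&\le2^m\exp_2\Big\{-\frac n\rho\Big(k\big[\Ex(\rho)-2(\rho-1)R\big]+\ell\big[\Ex(\rho)-(2\rho-1)R\big]\Big)\Big\}.
\end{align*}
At $\rho=\rho^*$, the first bracket equals $R\Eiid\ge R_0\ge R$, so the second is nonnegative. Thus $\E\Pe^{1/\rho^*}\le L^22^m2^{-K\Eiid/\rho^*}$.

\emph{The convolutional ensemble, $R\le R_0$.} The product in \eqref{union} depends only on $e=u\oplus u'$. It equals $Z(0,1)$ raised to the total weight of the vectors $w_t(e)G_t$, which are independent and uniform. So the same computation applies with $A=1$. At $\rho=\rcex$ it gives $\E\Pe^{1/\rho}\le L^22^m2^{-K}$.

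\emph{Both ensembles, $R>R_0$.} We may assume that $\rho=\rrtc(R)$ is positive, so that $E_0(\rho)=\rho R$. Gallager's random coding bound \cite[Sect.~5.6]{Gallager} needs only pairwise independence. Applied to the $(j,\ell)$-detours, it gives
\[
\E\Pe\le\sum_{j,\ell}2^{\rho m(\ell+1)}2^{-n(k+\ell)E_0(\rho)}\le L^22^m2^{-K\rho}.
\]

\subsection{Two lemmas}

For two codewords $x,x'$, the two pairwise error probabilities add up to at least
\[
\beta(x,x')=\sum_y\min\{W(y|x),W(y|x')\}.
\]

\begin{lemma}\label{pair}
There is a constant $c=c(W)$ such that, if $x,x'\in\cX^N$ have joint type $P$ with transpose $P^{\mathsf T}$, then
\[
\beta(x,x')\ge Z(x,x')\,2^{-c\sqrt N-cN\|P-P^{\mathsf T}\|_1}.
\]
\end{lemma}

\begin{proof}
Assume $Z(x,x')>0$. Draw $Y$ from the product law $\sqrt{W(y|x)W(y|x')}/Z(x,x')$, and let $\Theta=\log[W(Y|x)/W(Y|x')]$. By Jensen's inequality,
\[
\beta(x,x')=Z(x,x')\,\E2^{-|\Theta|/2}\ge Z(x,x')\,2^{-\E|\Theta|/2}.
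\]
The variable $\Theta$ is a sum of $N$ independent bounded terms, so its variance is $O(N)$. The mean of the $i$th term is an antisymmetric function of $(x_i,x_i')$, so $|\E\Theta|=O(N\|P-P^{\mathsf T}\|_1)$.
\end{proof}

Apply the lemma to messages that differ in a single bit of $u_j$. Under \eqref{pos} it gives $\Pe\ge\Pej\ge2^{-O(k)}$ for every code in either ensemble. The normalized logarithms are therefore bounded, and it is enough to prove convergence in probability.

Next, fix an interval of $T$ consecutive times, with $k\le T=O(k)$. Its windows involve $T+k-1$ inputs. Let $\cF$ be a nonempty set of assignments of these inputs. For $u,v\in\cF$, let $\cI(u,v)$ be the set of times in the interval at which their windows agree. Let $U,V$ be independent and uniform on $\cF$.

\begin{lemma}\label{count}
Suppose that each window $w$ occurring in $\cF$ at time $t$ has a random label $\xi_t(w)$ with law $\mu^n$, where $\mu$ is a distribution on a finite alphabet. Suppose that the maps $\xi_t$ are independent, and that the labels at each time are pairwise independent. Let $P\ll\mu$ and $D=D(P\|\mu)$.

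Then there are types $P^{(k)}\to P$, with $P^{(k)}\ll P$, and a set of label sequences of type $P^{(k)}$ with the following property. Call $u\in\cF$ \emph{marked} if its label sequence lies in this set. The number $\nu$ of marked elements satisfies
\begin{equation}\label{moments}
\E\nu=|\cF|\,2^{-nTD+o(k)},\qquad
\frac{\operatorname{Var}\nu}{(\E\nu)^2}\le2^{o(k)}\max_{\cI\ne\emptyset}\Pr\{\cI(U,V)=\cI\}\,2^{n|\cI|D}.
\end{equation}
If $\cF$ contains at least half of all assignments, $T/k\to\tau$ and $\tau D<(\tau+1)R$, then $\nu\ge\frac12\E\nu$ w.h.p.
\end{lemma}

\begin{proof}
Cut the interval into segments of $\lfloor\sqrt k\rfloor$ times, the last possibly shorter. To a segment with $n_i$ letters assign a type supported within the support of $P$, at distance $O(1/n_i)$ from $P$. Mark $u$ if its labels have the assigned type on every segment. Segment $i$ passes this test with probability $p_i=2^{-n_iD+O(\log k)}$. Hence $u$ is marked with probability $p=\prod_ip_i=2^{-nTD+o(k)}$.

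A differing input affects $k$ consecutive windows. So $\cI(u,v)$ is a union of $O(1)$ intervals, and it has $k^{O(1)}$ possible values. If it is empty, the events that $u$ and $v$ are marked are independent.

In general, both pass on segment $i$ with probability $p_i^2$ if the segment misses $\cI(u,v)$, and with probability at most $p_i$ otherwise. The segments that meet $\cI(u,v)$ have total length at most $|\cI(u,v)|+O(\sqrt k)$. So both are marked with probability at most $p^22^{n|\cI(u,v)|D+o(k)}$. This proves \eqref{moments}.

Finally, the windows at the times in a nonempty set $\cI$ cover at least $|\cI|+k-1$ inputs. If $\cF$ contains at least half of all assignments, then $\Pr\{\cI(U,V)=\cI\}\le2\cdot2^{-m(|\cI|+k-1)}$. The linear function $i\mapsto iD-(i+k)R$ is at most $-\Omega(k)$ at both $i=0$ and $i=T$. The ratio in \eqref{moments} therefore tends to zero, and Chebyshev's inequality applies.
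\end{proof}

\subsection{Lower bound for the i.i.d.\ ensemble, $R\le R_0$}\label{lowiid}

Fix $\rho>\rho^*$, so that $D_\rho<2R$, and fix $j\in[k,L-k+1]$. Consider the $T=k$ times in $[j,j+k-1]$. Let $\cF$ consist of the assignments of $u_{j-k+1},\dots,u_{j+k-1}$ in which the first bit of $u_j$ is 0.

Write $\bar w$ for the window $w$ with that bit flipped, and put $\xi_t(w)=(f_t(w),f_t(\bar w))$. These labels are independent, with $\mu=Q\times Q$. By Lemma \ref{count} with $P=P_\rho$ and $\tau=1$, w.h.p.\ a fraction at least $2^{-nkD_\rho-o(k)}$ of $\cF$ is marked.

Since $P_\rho$ is symmetric, Lemma \ref{pair} gives $\beta\ge2^{-nk\Delta_\rho-o(k)}$ for the codewords of a marked assignment and its flipped version. Each of these two is a $(j,0)$-detour from the other. Hence, w.h.p.,
\begin{equation}\label{flip}
\Pe\ge\Pej\ge2^{-nk(D_\rho+\Delta_\rho)-o(k)}.
\end{equation}
By \eqref{gibbs}, $D_\rho+\Delta_\rho=\Ex(\rho)-(\rho-1)D_\rho$. Either $\rho^*=1$ or $D_{\rho^*}=2R$, so this tends to $R\Eiid(R)$ as $\rho\downarrow\rho^*$. Since $nk=K/R$, the bound matches that of Subsection \ref{upper}.

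\subsection{Lower bound for the convolutional ensemble, $R\le R_0$}\label{lowconv}

Fix $\rho>\rcex$. Then $D_\rho\le\Ex(\rho)/\rho<R$. Take $\tau>R/(R-D_\rho)$, and put $T=\lceil\tau k\rceil$ and $\ell=T-k$, so that $nTD_\rho\le m\ell$.

Let $\cF$ consist of the input sequences $e$ that vanish outside $[1,\ell+1]$ and have first bit 1 at the positions $1,k+1,2k+1,\dots$ of this interval and at $\ell+1$. This fixes $O(1)$ bits and makes every window at the times $[1,T]$ nonzero. Distinct nonzero binary vectors are linearly independent in pairs, so the labels $\xi_t(w)=wG_t$ satisfy the hypotheses of Lemma \ref{count} with $\mu$ uniform. Let $P$ be the law of $X\oplus X'$ under $P_\rho$. Then $D(P\|\mu)=D_\rho$ and $P(1)d(0,1)=\Delta_\rho$.

We claim that the maximum in \eqref{moments} is $O(1)$. The value $\cI=[1,T]$ requires $U=V$, and contributes $2^{-m\ell+nTD_\rho+O(1)}=O(1)$. For any other possible value $\cI$, some $a\ge1$ positions of $[1,\ell+1]$ are not covered by the windows at the times in $\cI$. These positions lie in at least $a+k-1$ of the $T$ windows. Thus $|\cI|\le\ell+1-a$, which is the number of covered positions. So $\Pr\{\cI(U,V)=\cI\}\le2^{-m|\cI|+O(1)}$, and the claim follows from $D_\rho<R$. Consequently,
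\begin{equation}\label{pz}
\Pr\{\nu\ge1\}\ge\frac{(\E\nu)^2}{\E\nu^2}\ge2^{-o(k)}.
\end{equation}

We strengthen this by concentration, a device due to Frieze \cite{Frieze}. Let $\delta$ be the least total weight of the label sequence of an element of $\cF$. Changing one of the $T$ independent matrices $G_t$ changes $\delta$ by at most $n$. The bounded differences inequality \cite{McD} gives
\[
\Pr\{|\delta-\E\delta|\ge\epsilon k\}\le2\exp\{-2\epsilon^2k^2/(Tn^2)\}.
\]
Comparison with \eqref{pz} shows that $\E\delta\le nTP(1)+o(k)$. Hence $\delta\le nTP(1)+o(k)$ w.h.p.

Now condition on the matrices, and fix an $e$ of weight $\delta$. For every $u$, the codewords of $u$ and $u\oplus e$ differ in $\delta$ places. Let $\chi(u)$ be the absolute difference between the numbers of pairs $(0,1)$ and $(1,0)$ in these places. The vectors $x_{0,t}$ are uniform, so $\E\chi(u)\le\sqrt\delta$. By Markov's inequality, the average of $\chi(u)$ over the messages is $o(k)$ w.h.p. Lemma \ref{pair} and Jensen's inequality then give, w.h.p.,
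\[
\Pe\ge Z(0,1)^\delta\,2^{-o(k)}\ge2^{-nT\Delta_\rho-o(k)}.
\]
The corresponding exponent is $\tau\Delta_\rho/R$. As $\tau\downarrow R/(R-D_\rho)$, it tends to
\[
\frac{\Ex(\rho)-\rho D_\rho}{R-D_\rho}<\rho .
\]
Letting $\rho\downarrow\rcex$ finishes this case.

\subsection{Lower bound for both ensembles, $R>R_0$}

We apply the classical genie-aided sphere-packing argument \cite[Sect.~5.4]{VO79} to the paths supplied by Lemma \ref{count}. Fix $\rho>0$ with $E_0(\rho)<\rho R$, and put
\[
\alpha(y)=\sum_xQ(x)W(y|x)^{1/(1+\rho)},\qquad
P(x,y)=2^{E_0(\rho)}Q(x)W(y|x)^{1/(1+\rho)}\alpha(y)^\rho .
\]
Let $r=D(P\|Q\times P_Y)=D(P_X\|Q)+I_P$. Since $P_Y=2^{E_0(\rho)}\alpha^{1+\rho}$, substitution gives
\[
D(P\|Q\times W)+\rho r=E_0(\rho).
\]
In particular $r<R$. Take $\tau>R/(R-r)$ and $T=\lceil\tau k\rceil$.

Consider the times $[k,k+T-1]$, and let $\cF$ contain all assignments of $u_1,\dots,u_{T+k-1}$. Apply Lemma \ref{count} to the labels $f_t$ and the distribution $P_X$. As $D(P_X\|Q)<R$, w.h.p.
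\[
\nu\ge2^{m(T+k)-nTD(P_X\|Q)-o(k)}.
\]
Extend the common type of the marked codewords to a joint type that tends to $P$ and is supported within the support of $P$. Each marked codeword has this joint type with $2^{nTH_P(Y|X)+o(k)}$ outputs. All these outputs lie in a single type class, of size $2^{nTH_P(Y)+o(k)}$.

Reveal to the decoder every input except $u_k,\dots,u_T$. This cannot increase the minimal error probability. An optimal decision is a function of the outputs at our $T$ times and of the $2k-2$ revealed inputs among $u_1,\dots,u_{T+k-1}$.

Consider the pairs consisting of a marked assignment and an output having the chosen joint type with its codeword. At most $2^{2mk+nTH_P(Y)+o(k)}$ of these pairs are decoded correctly. As a fraction of all of them, this is at most
\[
2^{-m(T-k)+nTr+o(k)}\to0 .
\]
The pairs have total probability at least $2^{-nTD(P\|Q\times W)-o(k)}$, so the same lower bound holds for $\Pe$. As $\tau\downarrow R/(R-r)$, the corresponding exponent tends to
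\[
\frac{E_0(\rho)-\rho r}{R-r}<\rho .
\]
The infimum over the permitted $\rho$ is $\rrtc(R)$. This completes the proof of Theorem \ref{exact}.

\section{Proof of Theorem \ref{better}}

Fix $\rho_1,\rho_2$ as in \eqref{esel} and an integer $\kappa\ge2$. These stay constant as $k\to\infty$, until the last step.

\subsection{Grouping the branches}

Put
\[
b=\lfloor k/(\kappa+1)\rfloor,\qquad N=nb,\qquad M=2^{mb}=2^{NR},\qquad L'=\lceil L/b\rceil .
\]
Group the inputs into symbols $v_i=(u_{(i-1)b+1},\dots,u_{ib})$ from an alphabet $\cV$ of size $M$. We shall construct maps $F_i:\cV^\kappa\to\cX^N$ for $1\le i\le L'+\kappa-1$.

The word $F_i(v_{i-\kappa+1},\dots,v_i)$ is sent on the branches $ib,\dots,(i+1)b-1$, and unused branches carry a fixed letter. Since $(\kappa+1)b\le k$, the inputs that determine this word lie in the window of each of those branches. Transmission ends by time $L+k-1$. So we obtain a trellis code with parameters $(m,n,k)$.

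For the rest of this section, times, windows and detours refer to the grouped code, which has memory $\kappa$. Let $B_{j,\ell}$ be the quantity in \eqref{union} for that code, with $v$ uniform on $\cV^{L'}$. The actual messages form at least a fraction $1/M$ of $\cV^{L'}$, so
\begin{equation}\label{grouped}
\Pe\le ML^2\max_{j,\ell}B_{j,\ell}.
\end{equation}

\subsection{The random ingredients}

Let $\cT\subset\cX^N$ be the type class of a type $Q_N$, where $Q_N\to Q$. Put $S=N^2$. Draw, all independently,
\begin{itemize}
\item uniform permutations $\pi_{i,a}$ of the $N$ coordinates, for $i\in[1,\kappa]$ and $a\in\cV$;
\item uniform words $X_{t,s}\in\cT$, for every time $t$ and every $s\in[1,S]$.
\end{itemize}
For a window $w=(a_1,\dots,a_\kappa)$, with $a_1$ the oldest entry, set
\[
\Sigma(w)=\pi_{1,a_1}\pi_{2,a_2}\cdots\pi_{\kappa,a_\kappa},\qquad F_t(w)=\Sigma(w)X_{t,s_t(w)} .
\]
The indices $s_t(w)$ are chosen in Subsection \ref{select}.

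The oldest entry acts last, and $Z$ is unchanged when the same permutation is applied to both arguments. This gives the following \emph{cancellation property}: if $w$ and $w'$ share their first $i$ entries, then $Z(\Sigma(w)x,\Sigma(w')x')$ does not depend on the values of those entries.

Write $\theta_\rho=2^{-N\Ex(\rho)/\rho}$.

\begin{lemma}\label{mix}
There is a deterministic $\Gamma=2^{o(N)}$, with $\Gamma\ge1$, such that w.h.p.\ the permutations have the following property. For all $w\ne w'$, all $x'\in\cT$ and $\rho\in\{\rho_1,\rho_2\}$, with $X$ uniform on $\cT$,
\[
\E_XZ(\Sigma(w)X,\Sigma(w')x')^{1/\rho}\le\Gamma\theta_\rho,\qquad
\E_XZ(\Sigma(w)X,\Sigma(w')X)^{1/\rho}\le\Gamma\theta_\rho .
\]
\end{lemma}

\begin{proof}
For $w\ne w'$, the permutation $\pi=\Sigma(w)^{-1}\Sigma(w')$ is uniform, because one of its independent factors occurs exactly once. The number $c(\pi)$ of cycles of a uniform permutation satisfies the classical identity $\E q^{c(\pi)}=\binom{N+q-1}N$. Take $q=N$ and $c_N=N/\sqrt{\log N}$. Then
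\[
\Pr\{c(\pi)>c_N\}\le4^N2^{-N\sqrt{\log N}}.
\]
There are only $M^{2\kappa}=2^{O(N)}$ pairs of windows. So w.h.p.\ $c(\pi)\le c_N$ for all of them, and we fix such permutations.

The two expectations equal $\E Z(X,\pi x')^{1/\rho}$ and $\E Z(X,\pi X)^{1/\rho}$. Every joint type $P$ that can occur has both marginals equal to $Q_N$. The number of $x$ for which $(x,\pi x')$ has type $P$ is at most $2^{N[H(Q_N)-I_P]}$.

If $(x,\pi x)$ has type $P$, then
\[
\prod_{i=1}^NP_{X'|X}\big((\pi x)_i\,\big|\,x_i\big)=2^{-N[H(Q_N)-I_P]}.
\]
The sum of the left side over all $x\in\cX^N$ factors over the cycles of $\pi$. Each factor is the trace of a power of a $J\times J$ stochastic matrix, and so is at most $J$. Hence there are at most $J^{c_N}2^{N[H(Q_N)-I_P]}$ such $x$.

Since $|\cT|\ge(N+1)^{-J}2^{NH(Q_N)}$, both expectations are at most
\[
J^{c_N}(N+1)^{J+J^2}\max_P2^{-N[I_P+\Delta(P)/\rho]}.
\]
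Here $I_P=D(P\|Q_N\times Q_N)$. The lemma follows from \eqref{gibbs} for $Q_N$ and the continuity of $\Ex$ in the input distribution.
\end{proof}

\subsection{Selecting the labels}\label{select}

Put $\Lambda=4S^3L^2\Gamma=2^{o(N)}$. The following definitions are made separately for each pair $(j,\ell)$, which we omit from the notation. Let $t_*=j+\ell+\kappa-1$, and call $(j,\ell)$ \emph{active} at the times $t\in[j,t_*]$. At these times put
\[
\rho(t)=\begin{cases}\rho_1,&t<j+\kappa,\\ \rho_2,&t\ge j+\kappa.\end{cases}
\]

A \emph{history} at time $t$ is the restriction $p=(v_{[j,t]},v'_{[j,t]})$ of a message $v$ and a $(j,\ell)$-detour $v'$ from it. Write $p^-$ for its restriction to $[j,t-1]$. The \emph{visible part} of $p$ is $v_{[\max\{j,t-\kappa+1\},\,t]}$, which is the part of $v_{[j,t]}$ still in the window. Let $\cH_t(\omega)$ be the set of histories at time $t$ with visible part $\omega$.

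For $s\in[1,S]$, set
\[
z_t(p,s)=\max_{s'}Z\big(\Sigma(w_t(v))X_{t,s},\,\Sigma(w_t(v'))X_{t,s'}\big).
\]
By the cancellation property, the right side does not depend on the inputs before time $j$. So $z_t(p,s)$ is well defined.

We now define weights $\gamma(p)$ by induction on $t$. The empty history, at time $j-1$, has weight 1. Call an index $s$ \emph{admissible for $\omega$} at time $t$ if, with $\rho=\rho(t)$,
\begin{equation}\label{adm}
\sum_{p\in\cH_t(\omega)}\big[\gamma(p^-)z_t(p,s)\big]^{1/\rho}\le\Lambda\theta_\rho\sum_{p\in\cH_t(\omega)}\gamma(p^-)^{1/\rho}.
\end{equation}
For $p\in\cH_t(\omega)$, put
\begin{equation}\label{weight}
\gamma(p)=\gamma(p^-)\max\{z_t(p,s):s\text{ admissible for }\omega\},
\end{equation}
where an empty maximum is zero.

For each active $(j,\ell)$, a window $w$ at time $t$ determines a visible part $\omega(w)$, consisting of its entries at times $j$ and later. Let $s_t(w)$ be the least index that is admissible for $\omega(w)$ for \emph{all} active pairs $(j,\ell)$. If there is none, put $s_t(w)=1$. This completes the definition of the ensemble. The choices are made once, when the code is drawn, and each label is a function of its time and window only.

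\begin{lemma}\label{exists}
With high probability, a simultaneously admissible index exists for every $t$ and $w$.
\end{lemma}

\begin{proof}
Fix $t$ and $w$. Condition on permutations that satisfy Lemma \ref{mix} and on the words drawn for earlier times. This fixes all the weights $\gamma(p^-)$. An active pair for which the right side of \eqref{adm} vanishes imposes no restriction, so we ignore it.

For each other active pair, let $q(p)$ be the probability distribution on $\cH_t(\omega(w))$ proportional to $\gamma(p^-)^{1/\rho(t)}$. Let $w_p$ be obtained from $w$ by replacing $\omega(w)$ with the corresponding entries of $v'$. Then $w_p\ne w$, by the definition of a detour. Define
\[
C(x,x')=\sum_{(j,\ell)}\theta_{\rho(t)}^{-1}\sum_{p\in\cH_t(\omega(w))}q(p)\,Z\big(\Sigma(w)x,\Sigma(w_p)x'\big)^{1/\rho(t)} .
\]
By Lemma \ref{mix}, $\E_XC(X,x')\le L^2\Gamma$ for every $x'\in\cT$, and $\E_XC(X,X)\le L^2\Gamma$.

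Suppose that $s$ satisfies $C(X_{t,s},X_{t,s'})\le4S^2L^2\Gamma$ for all $s'$. Bounding the maximum in $z_t$ by a sum over $s'$ shows that \eqref{adm} holds for every active pair. So if no simultaneously admissible index exists, there is a map $\varphi:[1,S]\to[1,S]$ with
\begin{equation}\label{bad}
C(X_{t,s},X_{t,\varphi(s)})>4S^2L^2\Gamma\qquad\text{for all }s.
\end{equation}

Fix $\varphi$. On each cycle of $\varphi$ of length at least two, drop the condition \eqref{bad} for one index. At least $S/2$ conditions remain. The indices can now be ordered so that, for each remaining condition, $\varphi(s)$ equals $s$ or precedes it.

Reveal the words $X_{t,s}$ in this order. By Markov's inequality, each remaining condition holds with conditional probability at most $1/(4S^2)$. Summing over $\varphi$, the probability of failure is at most
\[
S^S(4S^2)^{-S/2}=2^{-N^2}.
\]
There are only $2^{O(N)}$ pairs $(t,w)$, so the union bound completes the proof.
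\end{proof}

\subsection{The error probability}

Assume that the event of Lemma \ref{exists} holds, and fix $(j,\ell)$. Define
\[
\Psi_t(\rho)=\max_\omega\Big[\sum_{p\in\cH_t(\omega)}\gamma(p)^{1/\rho}\Big]^\rho .
\]
This is nondecreasing in $\rho$, and $\Psi_{j-1}(\rho)=1$.

A history $p\in\cH_t(\omega)$ is determined by $p^-$ and $v'_t$. The symbol $v'_t$ has at most $M$ values if $t\le j+\ell$, and equals $v_t$ otherwise. The visible part of $p^-$ is determined by $\omega$ if $t<j+\kappa$. Otherwise it has at most $M$ values, one for each value of the input $v_{t-\kappa}$ that has just left the window. So, with
\[
g_t=\mathbf 1\{t\le j+\ell\}+\mathbf 1\{t\ge j+\kappa\},
\]
the sum on the right side of \eqref{adm} is at most $M^{g_t}\Psi_{t-1}(\rho)^{1/\rho}$. Bound the maximum in \eqref{weight} by a sum over the at most $S$ admissible indices, and apply \eqref{adm} to each. This gives
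\begin{equation}\label{rec}
\Psi_t(\rho)\le(S\Lambda M^{g_t})^\rho\,2^{-N\Ex(\rho)}\,\Psi_{t-1}(\rho)\qquad\text{for }\rho=\rho(t).
\end{equation}

The index used by the transmitted path is always admissible. Hence the product of Bhattacharyya coefficients between a message and a detour is at most the weight of their history at time $t_*$. Given the visible part at that time, the inputs $v_j,\dots,v_{j+\ell-1}$ are uniform over $M^\ell$ values. Therefore
\begin{equation}\label{final}
B_{j,\ell}\le M^{-\ell}\Psi_{t_*}(1)\le M^{-\ell}\Psi_{t_*}(\rho_2).
\end{equation}

Put
\[
\lambda=\min\{\ell+1,\kappa\},\qquad
\eta=\frac{\rho_1\log(S\Lambda)}N,\qquad
\sigma=\Ex(\rho_2)-(2\rho_2-1)R .
\]
Then $\eta\to0$ and $\sigma>0$. The numbers $g_t$ add up to $\lambda$ over the first $\kappa$ times, and to $2\ell+1-\lambda$ over the remaining $\ell$ times. Iterate \eqref{rec}, using $\Psi_t(\rho_2)\le\Psi_t(\rho_1)$ at $t=j+\kappa-1$. With \eqref{final}, this yields
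\begin{align*}
\frac{\log B_{j,\ell}}N
&\le(\kappa+\ell)\eta-\kappa\Ex(\rho_1)-\ell\Ex(\rho_2)+R\big[\rho_1\lambda+\rho_2(2\ell+1-\lambda)-\ell\big]\\
&=\kappa\eta+\rho_2R-\kappa\Ex(\rho_1)+\lambda(\rho_1-\rho_2)R-\ell(\sigma-\eta).
\end{align*}
For large $k$ we have $\eta<\sigma$. Since $\ell\ge\lambda-1$ and $\lambda\le\kappa$, the last expression is at most
\[
2\kappa\eta+\rho_2R+\sigma-\kappa\Big(\Ex(\rho_1)-\big[(\rho_1-\rho_2)R-\sigma\big]_+\Big).
\]
The term in large parentheses is $\Phi(\rho_1,\rho_2)$, and the bound is uniform in $(j,\ell)$.

Now $K=(1+o(1))(\kappa+1)NR$ and $\log L=o(N)$. By \eqref{grouped}, w.h.p.
\[
-\frac{\log\Pe}K\ge\frac{\kappa\,\Phi(\rho_1,\rho_2)-(\rho_2+1)R-\sigma}{(\kappa+1)R}-o(1).
\]
Given $E<\Esel(R)$, choose $\rho_1,\rho_2$ and then $\kappa$ so that the fraction exceeds $E$. Letting these parameters vary slowly enough with $k$ gives a single sequence of ensembles that works for all such $E$. The statement about $\E\log\Pe$ follows because $\log\Pe\le0$. This completes the proof of Theorem \ref{better}.

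\section{Discussion}\label{disc}

\noindent{\bf Relations among the exponents.}
We prove Proposition \ref{compare}. Taking $\rho=1$ in \eqref{eiid} gives $\Eiid\ge R_0/R$.

For $1\le\rho<\rtr$ we have $\Ex(\rho)-2(\rho-1)R\le\Ex(\rho)<\Ex(\rtr)$. For $\rho\ge\rtr$ we have $\Ex(\rho)\le(2\rho-1)R$, so $\Ex(\rho)-2(\rho-1)R\le R<\Ex(\rtr)$. The supremum in \eqref{eiid} is attained, and hence $\Eiid<\Etr$.

Let $h(\rho)=\Ex(\rho)-\rho R$. This function is strictly concave, its maximum on $[1,\infty)$ is $h(\rex)=\Eex$, and $h(\rtr)=(\rtr-1)R$. We have
\[
\Phi(\rho_1,\rho_2)=\min\{\Ex(\rho_1),\ h(\rho_1)+h(\rho_2)+R\}.
\]
By continuity, the supremum in \eqref{esel} may be taken over $1\le\rho_2\le\rtr$ and $\rho_1\ge\rho_2$. Also $\rex<\rcex$, since $h(\rex)\ge h(1)>0$.

Suppose that $\rex\le\rtr$, and put $\rho^\circ=1+\Eex/R$. Then $\rho^\circ\ge\rtr$, with equality only if $\rex=\rtr$. The choice $(\rho^\circ,\rex)$ gives $\Phi=\Ex(\rho^\circ)$. No choice gives more: use the first term of the minimum when $\rho_1\le\rho^\circ$, and the second when $\rho_1\ge\rho^\circ$. Moreover, $\rho^\circ\le\Ex(\rex)/R<\rcex$, so $\Esel<\Ecex$.

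Suppose that $\rex>\rtr$. The second term of the minimum is at most $h(\rex)+h(\rtr)+R=\Eex+\rtr R$, and $\Phi$ takes this value at $(\rex,\rtr)$. The value exceeds $h(\rtr)+\rtr R=\Ex(\rtr)$. It is less than $\Ex(\rex)$, and hence less than $\Ex(\rcex)$. This proves \eqref{closed} and the inequalities.

Finally, $\rtr>1$, so $\rex=\rtr=\rho$ forces $R=D_\rho$ and $\Ex(\rho)-(2\rho-1)D_\rho=0$. The left side of the last equation is analytic on $(0,\infty)$ and has a positive limit at infinity. It therefore has finitely many zeros in $[1,\infty)$. \qed

\medskip\noindent{\bf Low rates.}
Under \eqref{pos}, $\Ex(\rho)=\bar d-a/\rho+O(\rho^{-2})$, where $\bar d=\Delta(Q\times Q)$ and $a>0$. Substitution gives, as $R\to0$,
\begin{align*}
R\Eiid&=\bar d-2\sqrt{2aR}+O(R),& R\Etr&=\bar d-2aR/\bar d+o(R),\\
R\Esel&=\bar d-aR/\bar d+o(R),& R\Ecex&=\bar d-aR/\bar d+o(R).
\end{align*}
So the new ensemble closes all but a vanishing fraction of the gap between $\Etr$ and $\Ecex$ in this limit.

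\medskip\noindent{\bf The count of paths in \cite{M19}.}
The proof in \cite[Sect.~4]{M19} (we refer to the arXiv text) counts about $2^{2m\ell}$ pairs of paths for an error event of $k+\ell$ branches, and gives each pair the weight $2^{-m\ell}$. In a nonlinear code, however, the labels also depend on the $k-1$ common inputs before the differing stretch and on the $k-1$ common inputs after it. There are thus about $2^{2K}$ times as many pairs, each with a correspondingly smaller weight.

The two factors cancel in the ensemble average, but they change which joint types occur in a typical code. Subsection \ref{lowiid} shows that joint types with $D(P\|Q\times Q)<2R$ already occur among the shortest detours.

The conclusion does not depend on our convention for the block length, since the bound \eqref{flip} on $\Pej$ holds however large $L$ is. The same bound applies to the error probability of the flipped bit, because $\beta/2$ is the Bayes error for that bit when all other bits are known.

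\medskip\noindent{\bf Dominant error events.}
In the i.i.d.\ ensemble below $R_0$, detours caused by a single wrong input bit account for the whole exponent. They span $k$ branches and have joint type near $P_{\rho^*}$. In the convolutional ensemble, the exponent is attained by a single low-weight detour, which spans about $kR/(R-D_{\rcex})$ branches.

\medskip\noindent{\bf A numerical example.}
For the binary symmetric channel with crossover probability $0.1$ and uniform $Q$, we have $R_0\approx0.322$ and $D_1\approx0.046$ bits. The exponents are as follows.
\begin{center}
\begin{tabular}{c|cccc}
$R$&$\Eiid$&$\Etr$&$\Esel$&$\Ecex$\\ \hline
$1/4$&1.288&1.312&1.329&1.334\\
$1/10$&3.219&3.475&3.539&3.552
\end{tabular}
\end{center}
On this channel convolutional codes already attain $\Ecex$, so the table only illustrates the sizes of the gaps. The use of Theorem \ref{better} is for larger input alphabets without the symmetry that linear codes need.

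\medskip\noindent{\bf Channels that violate \eqref{pos}.}
Theorem \ref{better} does not use \eqref{pos}. Convergence in probability in Theorem \ref{exact}(a) also holds without it, at every rate other than $D_\infty/2$, where $D_\infty=\lim_{\rho\to\infty}D_\rho$. If $2R>D_\infty$, then $\rho^*$ is finite and the proof is unchanged. If $2R<D_\infty$, then $\Eiid=\infty$, and the estimate of Subsection \ref{upper} applies with every large $\rho$.

\medskip\noindent{\bf The remaining gap.}
We have not shown that trellis codes attain $\Ecex$ on every DMC, nor that $\Esel$ is the exact exponent of the new ensemble. The loss in our proof comes from the second indicator in $g_t$. Once a differing input has left the window, the selection must serve all its possible values at once. Without that term, \eqref{rec} with $\rho_1=\rho_2\uparrow\rcex$ would give $\Ecex$. Binary linear codes avoid the loss because their distances depend only on differences of inputs. We do not know a substitute for this property on a general channel.

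\end{document}
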